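\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[A short proof of Streets--Tian on homogeneous quotients]
{A short proof of the Streets--Tian conjecture on compact homogeneous quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hermitian-symplectic form is a closed real $2$-form that is positive on complex lines. The Streets--Tian conjecture predicts that a compact complex manifold carrying such a form is K\"ahler. Cao and Chen recently proved its invariant version for homogeneous spaces of unimodular Lie groups with compact isotropy, by combining volume and trace estimates with a maximization argument of Kwong. We give a short proof of their theorem that needs neither estimate. Both are replaced by one pointwise observation: the kernel of a real $2$-form that is nonnegative on complex lines is a complex subspace.
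\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $(M,J)$ be a complex manifold of complex dimension $n$. A closed real $2$-form $\Omega$ on $M$ is \emph{Hermitian-symplectic} if $\Omega(v,Jv)>0$ for all real tangent vectors $v\neq0$. Its $(1,1)$-part $\omega$ is then the fundamental form of a Hermitian metric, and we identify metrics with their fundamental forms. The Streets--Tian conjecture \cite{ST} asserts that a compact complex manifold with a Hermitian-symplectic form has a K\"ahler metric. Two weakenings of the K\"ahler condition enter the problem: a metric $\omega$ is \emph{balanced} when $d\omega^{n-1}=0$, and \emph{pluriclosed} when $\partial\overline\partial\omega=0$.

The conjecture is known for surfaces \cite{LZ,ST}, for the Fujiki class $\mathcal C$ \cite{CH}, and for twistor spaces \cite{VER}. Among compact quotients of Lie groups with left-invariant complex structures, it was first verified one class at a time. Enrietti--Fino--Vezzoni \cite{EFV} treated nilpotent groups, and Fino--Kasuya \cite{FK} completely solvable groups. The almost abelian case is due to Fino--Kasuya--Vezzoni \cite{FKV} and Fino--Paradiso \cite{FP}. Guo--Zheng \cite{GZ} and Cao--Zheng \cite{CaZ} treated abelian ideals of codimension two, and Chen--Zheng \cite{ChZ} the $2$-step solvable groups.

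Cao and Chen \cite{CC} then settled all compact quotients of Lie groups at once, and allowed compact isotropy as well. The purpose of this note is to give a simpler proof of their main theorem. Recall that a Lie group is \emph{unimodular} if its Haar measure is bi-invariant.

\begin{theorem}[{\cite[Theorem 1]{CC}}]\label{thm:main}
Let $K$ be a compact subgroup of a connected unimodular real Lie group $G$, and let $J$ be a $G$-invariant integrable complex structure on $X=G/K$, of complex dimension $n\geq2$. Let $\Omega$ be a $G$-invariant Hermitian-symplectic form on $X$, and write $\omega=\Omega^{1,1}$. Then there is exactly one balanced metric in
$$
\mathcal S(\omega)=\{\omega+(d\xi)^{1,1}>0:\ \xi\ \text{is a $G$-invariant real $1$-form}\},
$$
and this metric is K\"ahler. In particular, $X$ has a $G$-invariant K\"ahler metric.
\end{theorem}

The space $X$ may be noncompact, and $G$ need not have a lattice. As in \cite{CC}, the theorem has two consequences.

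\begin{corollary}\label{cor:quotient}
Let $X=G/K$ carry a $G$-invariant complex structure of complex dimension $n\geq2$, with $G$ connected and $K$ compact. Let $M$ be the quotient of $X$ by a discrete subgroup $\Gamma\subset G$ that acts freely, properly discontinuously and cocompactly. If $M$ has a Hermitian-symplectic form, then it has a K\"ahler metric that lifts to a $G$-invariant metric on $X$.
\end{corollary}

\begin{corollary}\label{cor:algebra}
Let $J$ be an integrable complex structure on a unimodular real Lie algebra $\mathfrak g$ of dimension $2n\geq4$. If $(\mathfrak g,J)$ has a Hermitian-symplectic form, then it has a K\"ahler inner product.
\end{corollary}

The \emph{invariant Aeppli slice} $\mathcal S(\omega)$ was introduced by Kwong \cite{Kwong}, together with the idea of finding a balanced metric by maximizing the volume on it. A related variational problem was studied earlier by Dinew--Popovici \cite{DP}. Like \cite{CC}, we use Kwong's idea, so the real issue is whether the slice is bounded. Cao and Chen prove boundedness in four stages \cite[Lemmas 1, 5 and 6]{CC}. They expand $\Omega^n$ by types to obtain $\Omega^n\geq\omega^n$, show by transgression that $(\Omega+d\xi)^n$ does not depend on $\xi$, deduce a volume bound on the slice, and apply that bound to midpoints to control the trace.

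We use none of these four stages. An unbounded slice would give a form $\beta=d\xi\neq0$ that is nonnegative on complex lines. The kernel of such a form is a complex subspace, so $\Omega$ is nondegenerate on it. If $\beta$ has rank $2k$, then $\beta^k\wedge\Omega^{n-k}$ is therefore an exact invariant volume form, and unimodularity forbids this. The other steps are also shortened. The Stokes identity is read off from the Haar measure, with no reductive decomposition or bracket computation. Uniqueness follows from $\lambda+\lambda^{-1}\geq2$, in place of the second variation of $\log\det$.

Some parts of this argument have precedents. The passage from an unbounded slice to a semipositive direction is standard convexity. It occurs in \cite[Remark 1]{CC}, where such directions are excluded by the volume bound. That exact positive forms obstruct Hermitian-symplectic structures goes back to Sullivan \cite{Su}; see also \cite[Lemma 2]{CaZ} and \cite[Example 2]{CC}. Our $\beta$ need not have type $(1,1)$, and the observation about its kernel is what allows this obstruction to be applied. That observation is itself a version of the familiar fact that a real matrix with positive semidefinite symmetric part has the same kernel as its transpose.

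Section \ref{sec:prelim} contains two pointwise lemmas, and Section \ref{sec:invariant} one lemma on invariant forms. The theorem and its corollaries are proved in Section \ref{sec:proof}, and Section \ref{sec:example} gives an example. The proof of Theorem \ref{thm:main} quotes no result from \cite{CC} or \cite{Kwong}.

\section{Preliminaries}\label{sec:prelim}

For a real $2$-form $\beta$ we have $\beta(v,Jv)=\beta^{1,1}(v,Jv)$. We write $\beta^{1,1}\geq0$ if this number is nonnegative for all real $v$, and $\beta^{1,1}>0$ if it is positive for all $v\neq0$. The \emph{kernel} of $\beta$ is $\{v:\beta(v,\cdot)=0\}$. Its real codimension is the \emph{rank} of $\beta$, which is even.

The following lemma is the key to the proof.

\begin{lemma}\label{lem:kernel}
Let $\beta$ and $\Omega$ be real $2$-forms on a complex vector space $(E,J)$ of complex dimension $n$, with $\beta^{1,1}\geq0$ and $\Omega^{1,1}>0$. If $\beta$ has rank $2k$, then $\beta^k\wedge\Omega^{n-k}\neq0$.
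\end{lemma}

\begin{proof}
Let $F$ be the kernel of $\beta$. For $v\in F$, $w\in E$ and $t\in\R$,
$$
0\leq\beta(w+tv,Jw+tJv)=\beta(w,Jw)+t\,\beta(w,Jv).
$$
As $t$ is arbitrary, $\beta(w,Jv)=0$. Hence $JF=F$, and $\Omega(v,Jv)>0$ for $v\neq0$ shows that $\Omega|_F$ is nondegenerate. Take a real basis $x_1,\ldots,x_{2n}$ of $E$ whose last $2n-2k$ vectors span $F$. The form $\beta$ is nondegenerate on the span of the first $2k$ vectors, and $\beta^k$ vanishes whenever an argument lies in $F$. Therefore
\[
(\beta^k\wedge\Omega^{n-k})(x_1,\ldots,x_{2n})
=\beta^k(x_1,\ldots,x_{2k})\;\Omega^{n-k}(x_{2k+1},\ldots,x_{2n})\neq0.\qedhere
\]
\end{proof}

The next lemma is a special case of the known fact that a balanced pluriclosed metric is K\"ahler \cite[Remark 1]{AI}. We derive it from the Hodge--Riemann relation of Hermitian linear algebra \cite[Corollary 1.2.36]{Huy}, in the following form. Let $\omega$ be a positive $(1,1)$-form on a complex vector space of dimension $n\geq3$. If $\gamma$ is a nonzero $(2,1)$-form with $\gamma\wedge\omega^{n-2}=0$, then $\gamma\wedge\overline\gamma\wedge\omega^{n-3}\neq0$.

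\begin{lemma}\label{lem:kahler}
Let $\Omega$ be a Hermitian-symplectic form on a complex manifold of dimension $n\geq2$. If $\omega=\Omega^{1,1}$ is balanced, then $d\omega=0$.
\end{lemma}

\begin{proof}
For $n=2$ there is nothing to prove, so let $n\geq3$. The $(2,1)$-part of $d\Omega=0$ reads $\partial\omega=-\overline\partial\Omega^{2,0}$, so $\overline\partial\partial\omega=0$. The balanced condition gives $\partial\omega\wedge\omega^{n-2}=0$. Applying $\overline\partial$ to this equation yields $\partial\omega\wedge\overline\partial\omega\wedge\omega^{n-3}=0$. By the Hodge--Riemann relation, $\partial\omega=0$, and hence $d\omega=0$.
\end{proof}

\section{Invariant forms}\label{sec:invariant}

Let $X=G/K$ be as in Theorem \ref{thm:main}. Let $g$ be the invariant metric defined by $\omega$, and $\nu$ its volume form. We denote by $I^q$ the space of $G$-invariant real $q$-forms on $X$. Such a form is determined by its value at $o=eK$, so $I^q$ has finite dimension. The following facts are standard; compare \cite[Lemma 3]{CC} and \cite[Appendix A]{Kwong}.

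\begin{lemma}\label{lem:stokes}
Let $\zeta\in I^{2n-1}$. Then $d\zeta=0$. If moreover $\xi\wedge\zeta=0$ for all $\xi\in I^1$, then $\zeta=0$.
\end{lemma}

\begin{proof}
Write $\zeta=\iota_V\nu$, where $V$ is an invariant vector field. Then $\xi\wedge\zeta=\xi(V)\nu$ for every $1$-form $\xi$, and the choice $\xi=g(V,\cdot)$ proves the second assertion.

For the first, choose $v$ in the Lie algebra of $G$ projecting to $V_o$. By invariance, $V_{aK}$ is the velocity of $a\exp(tv)K$ at $t=0$. Since $K$ is compact, the invariant measure $\nu$ is the push-forward of a Haar measure $da$ on $G$. For every $f\in C_c^\infty(X)$, Stokes' theorem and the right invariance of $da$ give
\[
-\int_Xf\,d\zeta=\int_Xdf\wedge\zeta=\int_X(Vf)\,\nu
=\frac{d}{dt}\Big|_{t=0}\int_Gf(a\exp(tv)K)\,da=0.
\]
Hence $d\zeta=0$.
\end{proof}

In particular, let $\xi\in I^1$ and let $\kappa$ be an invariant real $(1,1)$-form. Then $\xi\wedge\kappa^{n-1}$ is closed, and comparing types we obtain
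\begin{equation}\label{eq:parts}
(d\xi)^{1,1}\wedge\kappa^{n-1}=d\xi\wedge\kappa^{n-1}=\xi\wedge d\kappa^{n-1}.
\end{equation}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the finite-dimensional space $\mathcal A=\{(d\xi)^{1,1}:\xi\in I^1\}$, with any norm, and the closed subset $\mathcal C=\{\kappa\in\omega+\mathcal A:\kappa\geq0\}$ of $\omega+\mathcal A$.

\emph{Compactness.} Suppose that $\omega+u_j\in\mathcal C$ and $\|u_j\|\to\infty$. A subsequence of $(\omega+u_j)/\|u_j\|$ converges to a nonzero form $(d\xi)^{1,1}\geq0$ with $\xi\in I^1$. Let $2k\geq2$ be the rank of $d\xi$ at $o$. The form
$$
(d\xi)^k\wedge\Omega^{n-k}=d\bigl(\xi\wedge(d\xi)^{k-1}\wedge\Omega^{n-k}\bigr)
$$
is nonzero by Lemma \ref{lem:kernel} and zero by Lemma \ref{lem:stokes}. This contradiction shows that $\mathcal C$ is bounded, hence compact.

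\emph{Existence.} Let $\kappa$ maximize the number $\kappa^n/\omega^n$ on $\mathcal C$. The maximum is at least $1$, so $\kappa>0$, that is, $\kappa\in\mathcal S(\omega)$. For any $\xi\in I^1$, the form $\kappa+t(d\xi)^{1,1}$ lies in $\mathcal C$ when $|t|$ is small. Differentiating its $n$-th power at $t=0$ and using \eqref{eq:parts}, we get $\xi\wedge d\kappa^{n-1}=0$. By Lemma \ref{lem:stokes}, $\kappa$ is balanced. It is also the $(1,1)$-part of a Hermitian-symplectic form $\Omega+d\xi_0$ with $\xi_0\in I^1$, so it is K\"ahler by Lemma \ref{lem:kahler}.

\emph{Uniqueness.} Let $\kappa'\in\mathcal S(\omega)$ be balanced, and let $\lambda_1,\ldots,\lambda_n>0$ be its eigenvalues relative to $\kappa$. Since $\kappa'-\kappa\in\mathcal A$, identity \eqref{eq:parts} gives $(\kappa'-\kappa)\wedge\kappa^{n-1}=0$, which says that $\sum_j\lambda_j=n$. Exchanging $\kappa$ and $\kappa'$ gives $\sum_j\lambda_j^{-1}=n$. But $\lambda+\lambda^{-1}\geq2$ for $\lambda>0$, with equality only at $\lambda=1$. Hence every $\lambda_j$ equals $1$, and $\kappa'=\kappa$.
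\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quotient}]
We use the usual averaging, as in \cite[Proposition A.1]{Kwong}. Since $M$ and $K$ are compact, so is $\Gamma\backslash G$. Hence $G$ is unimodular \cite[Lemma 6.2]{Mil}, and $\Gamma\backslash G$ has a right-invariant probability measure $\mu$. Let $\widehat\Omega$ be the lift to $X$ of a Hermitian-symplectic form on $M$, and let $L_a$ denote the action of $a\in G$ on $X$. The form
$$
\Omega=\int_{\Gamma\backslash G}L_a^*\widehat\Omega\;d\mu(\Gamma a)
$$
is closed, $G$-invariant and positive on complex lines. Theorem \ref{thm:main} now provides a $G$-invariant K\"ahler metric on $X$, which descends to $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:algebra}]
A connected Lie group with Lie algebra $\mathfrak g$ is unimodular. Extend the data by left translation, apply Theorem \ref{thm:main} with trivial $K$, and evaluate the resulting metric at the identity.
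\end{proof}

\section{An example}\label{sec:example}

The exponent $k$ in the compactness step is determined by the whole form $d\xi$, and not by its $(1,1)$-part. The following example shows the difference.

\begin{example}
Let $G$ be the simply connected nilpotent Lie group with a left-invariant $(1,0)$-coframe satisfying
$$
d\varphi_1=d\varphi_2=0,\qquad
d\varphi_3=\varphi_1\wedge\varphi_2+\sqrt{-1}\,\varphi_1\wedge\overline\varphi_1.
$$
No nonzero form in $dI^1$ has type $(1,1)$. However, $\beta=d(\varphi_3+\overline\varphi_3)$ satisfies
$$
\beta^{1,1}=2\sqrt{-1}\,\varphi_1\wedge\overline\varphi_1\geq0,\qquad
\beta^2=2\,\varphi_1\wedge\varphi_2\wedge\overline\varphi_1\wedge\overline\varphi_2\neq0.
$$
Every invariant Aeppli slice is therefore unbounded. The kernel of $\beta^{1,1}$ has complex dimension two, whereas the kernel of $\beta$ is the complex line $\varphi_1=\varphi_2=0$. Thus Lemma \ref{lem:kernel} applies with $k=2$. An invariant Hermitian-symplectic form $\Omega$ would make $\beta^2\wedge\Omega$ a nonzero element of $dI^5=0$. So no such form exists, in agreement with \cite{EFV}.
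\end{example}

\end{document}
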